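# Removing the Quadratic Seed Loss in Deterministic Non-Singular Matrix Completion

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jansen [Jan09] derandomized non-singular matrix completion (NSMC), under a promise on individual degrees, from lower bounds on determinantal complexity. The promise has since been removed [ST21], but the generator is still that of Kabanets and Impagliazzo [KI04]. To obtain $n$ outputs from a hard polynomial in $m$ variables, it uses a seed of length $O(m^2/\log n)$.

We reduce the seed length to $O(m^{1+\delta})$, for any $\delta>0$, with only a polynomial loss in hardness. When $m$ is polylogarithmic in $n$, we reduce it to $O(m)$. If the polynomial is hard for general arithmetic circuits, a seed of length $m+1$ suffices for every $m$.

As a consequence, Jansen's equivalence between generators and lower bounds extends from two particular hardness levels to a whole range of them. For stretched exponential hardness it becomes exact: explicit families of determinantal complexity $2^{\Omega(m^\gamma)}$ exist if and only if NSMC has explicit generators with seed length $O((\log n)^{1/\gamma})$.

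## 1 Introduction

Throughout, $\mathbb F$ is a field of characteristic zero and logarithms are to base two. We consider the following problem.

**Problem** $\mathrm{NSMC}^k(\mathbb F)$

- Input: a $k\times k$ matrix $M(x)$ of affine forms over $\mathbb F$ in $n$ variables.
- Question: is $M(a)$ invertible for some $a\in\mathbb F^n$?

We write $\mathrm{NSMC}^k_1$ for the version in which $\det M$ is promised to be multilinear.

The answer is yes exactly when $\det M\not\equiv0$, so this is a case of polynomial identity testing. Kabanets and Impagliazzo [KI04] derandomize identity testing from circuit lower bounds, using the designs of Nisan and Wigderson [NW94]. Building on [DSY08], Jansen [Jan09] showed that lower bounds on determinantal complexity are enough for NSMC when individual degrees are small. Sinhababu and Thierauf [ST21] then proved that algebraic branching programs are closed under taking factors, which makes the degree promise unnecessary. Another proof of this closure is given in [BKR+25].

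These results all turn $m$ hard variables into about $m^2/\log n$ seed variables. In the converse direction, a seed of length $\ell$ gives a hard polynomial in $\ell^{1+\delta}$ variables [Jan09, Theorem 7.1]. The two directions therefore meet only at hardness levels that are insensitive to squaring $m$, or at exponential hardness, where $m=O(\log n)$. The gap also shows in the running time, which is exponential in the seed length.

In Boolean complexity the corresponding gap was narrowed by Impagliazzo, Shaltiel and Wigderson [ISW06], and closed by Shaltiel and Umans [SU05, Uma03]. Guo, Kumar, Saptharishi and Solomon [GKSS19] point out that the latter proofs appear to need functional hardness, and that it is unclear how to adapt them to formal polynomials. Their own generator has a linear seed, but it needs hardness $n^{10m}$, which no multilinear polynomial has. We obtain linear and near-linear seeds from polynomial hardness.

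## 2 Results

The *determinantal complexity* $\mathrm{dc}(f)$ is the least size of a matrix of affine forms with determinant $f$. Arithmetic circuit size is denoted by $L(f)$.

**Definition 2.1** *An $(\ell,n)$-generator is a polynomial map $G:\mathbb F^\ell\to\mathbb F^n$, and $\ell$ is its seed length. It* hits *a nonzero polynomial $g$ if $g\circ G\not\equiv0$. It* provides a test *for $\mathrm{NSMC}^k$ if it hits the determinant of every yes-instance. A family $\{G_n\}$ provides a test for $\mathrm{NSMC}^{poly}$ if, for every polynomial $k$, the map $G_n$ provides a test for $\mathrm{NSMC}^{k(n)}$ for all large $n$.*

Computing a polynomial or a generator means listing its coefficients. A generator built from $f$ is *constructible in time $T$* if, whenever $f$ has $b$-bit integer coefficients, it can be computed from $f$ in time $T\cdot b^{O(1)}$. Its coefficients are then integers, except in Theorem 2.4(1), where they are rational.

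The first theorem applies at every level of hardness.

**Theorem 2.2** *There is an absolute constant $c$ with the following property. Let $f$ be multilinear in $m$ variables, where $t:=\lceil\log n\rceil<m\le n$. Let $q\ge1$ be an integer, and put*
$$\rho=\left\lceil (m/t)^{1/(2^q-1)}\right\rceil .$$
*There is a multilinear $(8\rho m,n)$-generator, constructible in time $2^{O(\rho m)}$, that provides a test for $\mathrm{NSMC}^k$ whenever $k\ge n$ and $\mathrm{dc}(f)>k^{cq}$.*

The case $q=1$ is the known bound $O(m^2/\log n)$. The case $q=2$ gives $O(m^{4/3})$, and a large constant $q$ gives $O(m^{1+\delta})$. Taking $q=\lceil\log(1+\log m)\rceil$ gives seed length $16m$, at the price of a factor $O(\log\log m)$ in the exponent of the hardness. The next theorem avoids this price when $m$ is polylogarithmic, and it allows $f$ to be non-multilinear.

**Theorem 2.3** *Fix $C\ge1$, let $k$ be large enough in terms of $C$, and let $2\le n\le k$. Let $f$ have $m$ variables and degree less than $d$, where $m\le d\le(\log k)^C$. If $\mathrm{dc}(f)>k^{65C}$, then there is an $(18m,n)$-generator of degree at most $3d^2$, constructible in time $d^{O(m)}$, that provides a test for $\mathrm{NSMC}^k$.*

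Under circuit hardness no restriction on $m$ is needed, and the generator hits general circuits.

**Theorem 2.4** *There is an absolute constant $c$ with the following property. Let $f$ have $m$ variables and individual degrees less than $d$, where $d\ge2$. Let $\mathcal C$ be the set of nonzero $n$-variate polynomials $g$ with $\deg g\le D$ and $L(g)\le s$, where $s\ge n\ge2$ and $D\ge1$.*

1. *If $L(f)>c\,sDm^3n^3d^5$, then $\mathcal C$ is hit by an $(m+1,n)$-generator with individual degrees less than $\max(m,dn)$, constructible in time $(dn)^{O(m)}$.*
2. *If $f$ is multilinear, $m\ge\lceil\log n\rceil$ and $L(f)>c\,sDm^3n^6$, then $\mathcal C$ is hit by a multilinear $(7m,n)$-generator, constructible in time $2^{O(m)}$.*

To state the consequences we use two hypotheses. In the first, $\mu$ is an integer function computable in time $poly(n)$, with $\log n\le\mu(n)\le n$. In the second, $\gamma\in(0,1]$ is rational.

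**Hardness Hypothesis HH($\mu$)** *There are multilinear integer polynomials $f_n$ in $\mu(n)$ variables, computable in time $2^{O(\mu(n))}$, with $\mathrm{dc}(f_n)=n^{\omega(1)}$.*

**Hardness Hypothesis SE($\gamma$)** *There are integer polynomials $f_m$ in $m$ variables, of degree $m^{O(1)}$ and computable in time $m^{O(m)}$, with $\mathrm{dc}(f_m)\ge2^{\Omega(m^\gamma)}$ for all large $m$.*

The hypotheses of [Jan09] are that an explicit multilinear family has determinantal complexity $m^{\omega(1)}$ or $m^{\omega(\log m)}$. They give HH($\mu$) for $\mu=\lceil n^\epsilon\rceil$ and $\mu=\lceil2^{\epsilon\sqrt{\log n}}\rceil$, respectively.

**Theorem 2.5** *Over $\mathbb Q$, instances of NSMC with size and coefficient length $poly(n)$ can be decided deterministically in time*

1. *$2^{O(\mu\,(\mu/\log n)^\delta\log n)}$, for every $\delta>0$, under HH($\mu$);*
2. *$2^{O((\log n)^{1+1/\gamma})}$, under SE($\gamma$);*
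3. *$2^{O(\mu\log n)}$, if HH($\mu$) holds with $L$ in place of $\mathrm{dc}$.*

The new tradeoffs match their converses. In the next statement, generators have integer coefficients.

**Corollary 2.6**

1. *Let $\mu(n)\le\sqrt n$, and let $\delta$ range over the rationals in $(0,1)$. Then HH($\lceil\mu^{1+\delta}\rceil$) holds for every $\delta$ if and only if, for every $\delta$, there are multilinear $(O(\mu^{1+\delta}),n)$-generators, computable in time $2^{O(\mu^{1+\delta})}$, that provide a test for $\mathrm{NSMC}^{poly}$. The same holds with $\mathrm{NSMC}_1^{poly}$ in place of $\mathrm{NSMC}^{poly}$.*
2. *SE($\gamma$) holds if and only if there are $(\ell,n)$-generators with $\ell=\Theta((\log n)^{1/\gamma})$, of degree $\ell^{O(1)}$ and computable in time $\ell^{O(\ell)}$, that provide a test for $\mathrm{NSMC}^n$ for all large $n$.*

### 2.1 Comparison to Other Work

The table lists the best earlier seed lengths known to us, for matrices of size $poly(n)$ and a multilinear $f$ in $m$ variables. "Hard" means that the complexity exceeds a sufficiently large power of $n$.

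| Assumption on $f$ | Earlier seed length | This paper |
|---|---|---|
| hard for $\mathrm{dc}$ | $O(m^2/\log n)$ [KI04, ST21] | $O(m(m/\log n)^\delta)$ |
| hard for $\mathrm{dc}$, and $m\le(\log n)^{O(1)}$ | $O(m^2/\log n)$ [KI04, ST21] | $18m$ |
| hard for circuits | $O(m^2/\log n)$ [KI04] | $m+1$ |

For example, an explicit multilinear family with $\mathrm{dc}(f_m)\ge2^{m^\gamma}$ previously gave running time $2^{O((\log n)^{2/\gamma})}$. Theorem 2.5 lowers the exponent $2/\gamma$ to $1+1/\gamma$. For polynomials of total degree $d$, the generator of [GKSS19] has seed length $2m$ and requires hardness $sDd^3n^{10m}$. Theorem 2.4 removes the exponential dependence on $m$.

Several ingredients come from earlier work. The recursion on restrictions in Theorem 2.2 is an algebraic version of the method of [ISW06], whose linear-seed generator also has a doubly logarithmic loss in the exponent. The root formula in Lemma 4.1 goes back to Lagrange and Furstenberg [Fur67], and was brought to this subject in [BKR+25]. Writing a root as a polynomial in a few auxiliary polynomials is used in [DSY08, CKS19], and composing design-based generators is used in [AGS19, KST23]. Solving a differential equation coefficient by coefficient is taken from [Kop15, GKSS19].

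The two new steps are the recursion on variables and degree together, which proves Theorem 2.3, and the variable-by-variable generator of Theorem 2.4. The former splits by degree in the spirit of [VSBR83]. The latter resembles the dimension reduction used for read-once branching programs [FS13].

Two limitations should be noted. First, for determinantal hardness with $m$ larger than polylogarithmic, we do not obtain a linear seed and a polynomial loss together. Second, for quasipolynomial or weaker hardness our gain is absorbed by constants in the exponent. This includes the unrefereed lower bounds for the permanent announced by Anthropic and OpenAI in November 2026, as reported by Goel [Goe26]. From them he derives identity testing in time $2^{2^{O(\sqrt{\log n}\log\log n)}}$. For the $N\times N$ permanent, Theorem 2.4 shortens his seed from $O(N^4)$ to $N^2+1$, but the form of that time bound is unchanged. None of our proofs uses those lower bounds.

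## 3 Preliminaries

We write $H_{\le e}g$ for the part of $g$ of degree at most $e$, and $[v^j]g$ for the coefficient of $v^j$ in $g$.

An *algebraic branching program* (ABP) is a directed acyclic multigraph with a source and a sink, whose edges are labeled by variables or constants. It computes the sum, over all source-sink paths, of the product of the labels. Let $B(g)\ge1$ be the least number of edges in an ABP for $g$.

**Proposition 3.1**

1. *$B(g+h)$ and $B(gh)$ are at most $B(g)+B(h)$.*
2. *$B(g(h_1,\dots,h_n))\le B(g)\max_iB(h_i)$.*
3. *$B(\partial g/\partial u)\le3B(g)$ for every variable $u$.*
4. *$B(H_{\le e}g)=O(eB(g))$ for $e\ge1$.*
5. *If $g$ has $r$ variables and individual degrees less than $d$, then $B(g)\le2d^r$.*
6. *$\mathrm{dc}(g)=O(B(g))$ and $L(g)=O(B(g))$. An instance $M$ of $\mathrm{NSMC}^k$ satisfies $B(\det M)=O(nk^6)$.*

**Proof.** Items 1 and 2 follow by parallel composition, series composition and replacement of edges. For 3, take two copies of the ABP. For each edge labeled $u$, add an edge labeled $1$ from its tail in the first copy to its head in the second. For 4, use $e+1$ copies of each vertex to record the degree. Item 5 follows from Horner's rule by induction on $r$. The bound on $L$ in item 6 is immediate, and the other two bounds are from [Val79] and [MV97]. $\square$

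We use the usual greedy construction of designs [NW94], phrased in terms of words.

**Lemma 3.2** *Suppose $\binom r{\tau+1}A^{-(\tau+1)}\le1/n$. Then there is a list of $n$ words in $[A]^r$, any two of which agree in at most $\tau$ positions. It can be found in time $A^r\,poly(n,r,\log A)$.*

**Proof.** Each chosen word rules out at most a $1/n$ fraction of $[A]^r$. So while fewer than $n$ words have been chosen, another is available. $\square$

The following form of the hybrid argument appears in [GKSS19].

**Lemma 3.3** *Let $g\in\mathbb F[u_1,\dots,u_n]$ be nonzero of degree at most $D$. Suppose $g(\gamma_1,\dots,\gamma_n)\equiv0$, where the $\gamma_j$ are polynomials in other variables. Then there are $i\in[n]$ and $Q\in\mathbb F[u_1,\dots,u_i]$ of degree at most $D$ such that*
$$Q(\gamma_1,\dots,\gamma_i)\equiv0,\qquad \frac{\partial Q}{\partial u_i}(\gamma_1,\dots,\gamma_i)\not\equiv0 .$$
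*Moreover, $B(Q)=O(D\,B(g))$ and $L(Q)=O(D(L(g)+1))$.*

**Proof.** Let $i$ be least with $g(\gamma_1,\dots,\gamma_i,u_{i+1},\dots,u_n)\equiv0$. Choose constants $b$ for $u_{i+1},\dots,u_n$ such that $g(\gamma_1,\dots,\gamma_{i-1},u_i,b)\not\equiv0$. As a polynomial in $u_i$, this has $\gamma_i$ as a root, of some multiplicity $j\ge1$.

Let $Q$ be the $(j-1)$-th derivative of $g(u_1,\dots,u_i,b)$ with respect to $u_i$. Both identities follow. Up to a scalar, $Q$ equals $[w^{j-1}]g(u_1,\dots,u_{i-1},u_i+w,b)$. By interpolation it is a linear combination of the values of this polynomial at $w=0,\dots,D$, which gives the size bounds. $\square$

## 4 Root Extraction with Split Inputs

Suppose $\varphi$ is a root of $Q(\gamma_1,\dots,\gamma_r,v)$. We will extract roots repeatedly, so we need a bound on $B(\varphi)$ that is linear in the sizes of the $\gamma_j$. We also need to avoid a factor $B(Q)$ at every repetition. For this purpose we split each $\gamma_j$ by degree. A monomial of the root can involve only a few of the high-degree parts, so only the low-degree parts have to be substituted into a large ABP.

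We start with the known root formula [Fur67, BKR+25], and include its short proof.

**Lemma 4.1** *Let $P\in\mathbb F[x,v]$ and $\psi\in\mathbb F[x]$, where $x$ is a tuple of variables. Suppose $\psi(0)=0$, $P(x,\psi)\equiv0$ and $\partial_vP(0,0)=1$. Put $R=v-P$. Then for every $e\ge1$,*
$$H_{\le e}\psi=H_{\le e}\sum_{j=1}^{2e}\frac1j[v^{j-1}]R^j .$$

**Proof.** We have $P=(v-\psi)U$ for a polynomial $U$ with $U(0,0)=1$. Neither of the monomials $1$ and $v$ occurs in $R$. Let a tilde denote the substitution $x\mapsto v^2x$. Then $\tilde R$ and $\tilde\psi$ are divisible by $v^2$, and
$$1-\tilde R/v=(1-\tilde\psi/v)\,\tilde U .$$
All three terms lie in $1+v\,\mathbb F[x][[v]]$, so we may take formal logarithms:
$$\sum_{j\ge1}\frac{\tilde R^j}{jv^j}=\sum_{j\ge1}\frac{\tilde\psi^j}{jv^j}-\log\tilde U .$$
Compare the coefficients of $x^\alpha v^{2|\alpha|-1}$. The series $\log\tilde U$ contributes nothing, since in each of its terms the exponent of $v$ is at least twice the degree in $x$. In the sum on the right only $j=1$ contributes, and it gives $[x^\alpha]\psi$.

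The $j$-th term on the left contributes $\frac1j[x^\alpha v^{j-1}]R^j$. That term is divisible by $v^j$, so the contribution is zero for $j\ge2|\alpha|$. Taking all $\alpha$ with $|\alpha|\le e$ proves the lemma. $\square$

**Lemma 4.2** *Let $Q\in\mathbb F[u_1,\dots,u_r,v]$ have degree at most $D$, and let $n\ge\max(r,2)$. Suppose $\gamma_1,\dots,\gamma_r,\varphi\in\mathbb F[x]$ satisfy*
$$Q(\gamma,\varphi)\equiv0,\qquad\sigma:=\partial_vQ(\gamma(0),\varphi(0))\ne0 .$$
*Let $e,\kappa,B_0,B_1$ be positive integers such that $B(H_{\le\lfloor e/\kappa\rfloor}\gamma_j)\le B_0$ and $B(H_{\le e}\gamma_j)\le B_1$ for all $j$. Then*
$$B(H_{\le e}\varphi)=O\!\left(e^4(3n)^{\kappa-1}\big(D\,B(Q)\,B_0+B_1\big)\right).$$

**Proof.** Define
$$P(u,v)=\frac{Q(\gamma(0)+u,\ \varphi(0)+v)}\sigma,\qquad\Psi(u)=\sum_{j=1}^{2e}\frac1j[v^{j-1}](v-P)^j .$$
Each power $(v-P)^j$ has ABP size $O(eB(Q))$ and degree at most $2eD$ in $v$. Extracting the $2e$ coefficients by interpolation gives $B(\Psi)=O(e^3D\,B(Q))$.

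Put $\eta=\gamma-\gamma(0)$. By Lemma 4.1, applied to $P(\eta(x),v)$, the polynomials $\varphi-\varphi(0)$ and $\Psi(\eta)$ agree up to degree $e$.

Let $\eta'=H_{\le\lfloor e/\kappa\rfloor}\eta$ and $\eta''=H_{\le e}\eta-\eta'$. The entries of $\eta'$ have size $O(B_0)$, and those of $\eta''$ have size $O(B_0+B_1)$. Every monomial in an entry of $\eta''$ has degree greater than $e/\kappa$. Hence a product of $\kappa$ such entries has no terms of degree at most $e$. By Taylor's formula, $\Psi(\eta)$ agrees up to degree $e$ with
$$\sum_{h=0}^{\kappa-1}\frac1{h!}\sum_{j_1,\dots,j_h\in[r]}(\partial_{j_1}\cdots\partial_{j_h}\Psi)(\eta')\;\eta''_{j_1}\cdots\eta''_{j_h}.$$
There are at most $2n^{\kappa-1}$ summands. By Proposition 3.1, each has size
$$O\big(3^{\kappa-1}B(\Psi)B_0+\kappa(B_0+B_1)\big).$$
We have $\kappa\le3^{\kappa-1}$, and truncation to degree $e$ costs a further factor $O(e)$. $\square$

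## 5 Generators from Determinantal Hardness

The generator of [KI04] has a long seed because its design must have very small intersections. Following [ISW06], we allow larger intersections and apply the construction to every restriction of $f$. If the generator fails, then each restriction can be computed from restrictions with fewer free variables.

Fix $f\in\mathbb F[x_1,\dots,x_m]$ of degree at most $\Delta$, where $\Delta\ge1$. For $T\subseteq[m]$, let $x_T$ be the vector with entries $x_p$ for $p\in T$ and zero elsewhere. Define
$$S(r,e)=\max\{B(H_{\le e'}f(a+x_T)):a\in\mathbb F^m,\ |T|\le r,\ e'\le e\}.$$
This function is nondecreasing in both arguments. It satisfies $S(r,0)=1$ and $B(f)\le S(m,\Delta)$. If $f$ has individual degrees less than $d$, then $S(r,e)\le2d^r$.

A *design* with $n\ge2$ outputs, width $\Lambda$ and nondecreasing overlap function $\tau$ consists of the following data for each $r\in[m]$:

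- an integer $A_r$ with $rA_r\le\Lambda$;
- words $c_1,\dots,c_n\in[A_r]^r$, any two of which agree in at most $\tau(r)$ positions.

Take variables $w=(w_1,\dots,w_m)$, $z=(z_1,\dots,z_m)$ and $y=(y_1,\dots,y_\Lambda)$. For $T=\{p_1<\dots<p_r\}$, let the $i$-th coordinate of $\Gamma_T(w,y)$ be obtained from $f$ by substituting
$$x_p:=w_p\quad(p\notin T),\qquad x_{p_h}:=y_{(h-1)A_r+c_{i,h}}\quad(1\le h\le r).$$
For $T=\emptyset$, every coordinate is $f(w)$. The generator of the design is
$$\Gamma(z,w,y)=\sum_{T\subseteq[m]}\ \prod_{p\in T}z_p\prod_{p\notin T}(1-z_p)\ \Gamma_T(w,y).$$
It has seed length $2m+\Lambda$ and degree at most $m+\Delta$. It is multilinear if $f$ is. Setting $z$ to the indicator vector of $T$ gives $\Gamma_T$.

**Lemma 5.1** *There is an absolute constant $c_0\ge1$ with the following property. Let $g\ne0$ have $n$ variables, degree at most $D$ and $B(g)\le s$. Let $|T|=r\ge1$ and $a\in\mathbb F^m$, and suppose that $g(\Gamma_T(a,y))\equiv0$. Then for all $0\le e\le\Delta$ and $\kappa\ge1$,*
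$$B(H_{\le e}f(a+x_T))\le c_0\Delta^5(3n)^{\kappa-1}\Big(sD^2\,S(\tau(r),\lfloor e/\kappa\rfloor)+S(\tau(r),e)\Big).\tag1$$
*If $g\circ\Gamma\equiv0$, then the right-hand side of (1) bounds $S(r,e)$ for every $r\in[m]$.*

**Proof.** We may assume $e\ge1$. Apply Lemma 3.3 to $\gamma=\Gamma_T(a,y)$, obtaining $i$ and $Q$ with $B(Q)=O(sD)$. Fix the $y$-variables not selected by the word $c_i$ to constants, keeping $\sigma:=(\partial Q/\partial u_i)(\gamma_1,\dots,\gamma_i)$ nonzero. Rename the remaining $r$ variables as $x_p$, $p\in T$, according to their positions in $f$.

Now $\gamma_i$ has become a polynomial $\varphi$ with $\varphi(a|_T+x)=f(a+x_T)$. For $j<i$, the polynomial $\gamma_j$ has become a restriction of $f$ whose free variables are the positions where $c_j$ and $c_i$ agree. Thus, for every $b\in\mathbb F^T$, the polynomial $\gamma_j(b+x)$ has the form $f(a'+x_{T'})$ with $|T'|\le\tau(r)$.

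If $\sigma(b)\ne0$, then Lemma 4.2 applies to the polynomials $\gamma_j(b+x)$ and $\varphi(b+x)$. It gives
$$B(H_{\le e}\varphi(b+x))=O\Big(\Delta^4(3n)^{\kappa-1}\big(sD^2S(\tau(r),\lfloor e/\kappa\rfloor)+S(\tau(r),e)\big)\Big).$$

It remains to handle $b=a|_T$, where $\sigma$ may vanish. Take a line $b(\theta)$ with $b(0)=a|_T$ and $\sigma(b(1))\ne0$. The truncation in $x$ of $\varphi(b(\theta)+x)$ is a polynomial of degree at most $\Delta$ in $\theta$. Its value at $\theta=0$ is therefore a linear combination of its values at any $\Delta+1$ distinct points. We choose these points so that $\sigma(b(\theta))\ne0$, and (1) follows.

If $g\circ\Gamma\equiv0$, then the hypothesis holds for all $T$ and $a$. The last assertion follows from the monotonicity of $S$ and $\tau$. $\square$

**Lemma 5.2** *Let $n,\rho\ge2$ be integers and $t=\lceil\log n\rceil$. There is a design with $n$ outputs, width $7\rho m$ and overlap*
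$$\tau(r)=\min\big(r,\ \max(t,\lfloor r^2/(\rho m)\rfloor)\big).$$
*It can be found in time $2^{O(\rho m)}poly(n)$. The sequence $r_0=m$, $r_{j+1}=\tau(r_j)$ satisfies $r_j\le\max(t,\ m/\rho^{2^j-1})$.*

**Proof.** Take $A_r=\lceil6\rho m/r\rceil$, so that $rA_r\le7\rho m$. If $\tau(r)=r$, any words will do. Otherwise $h=\tau(r)+1$ exceeds both $t$ and $r^2/(\rho m)$. Then $hA_r>6r$, and
$$\binom rhA_r^{-h}\le\left(\frac{3r}{hA_r}\right)^h\le2^{-h}\le\frac1n .$$
So Lemma 3.2 applies.

The last assertion follows by induction. If $r_j\le t$, then $r_{j+1}\le t$. If $r_j\le m/\rho^{2^j-1}$, then $r_j^2/(\rho m)\le m/\rho^{2^{j+1}-1}$. $\square$

### 5.1 Proof of Theorem 2.2

Since $m>t$, we have $\rho\ge2$ and $n\le2^m$. Let $\Gamma$ be the generator of the design in Lemma 5.2. It is multilinear, has seed length $2m+7\rho m\le8\rho m$, and is constructible in time $2^{O(\rho m)}$.

Suppose that $g=\det M\not\equiv0$ and $g\circ\Gamma\equiv0$. Apply Lemma 5.1 with $\kappa=1$, $\Delta=m$, $D=k$ and $s=O(k^7)$. For every $r\in[m]$ it gives
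$$S(r,m)\le k^{O(1)}S(\tau(r),m).$$
By the choice of $\rho$ we have $r_q\le t$. Hence
$$B(f)\le k^{O(q)}S(t,m)\le k^{O(q)}\cdot4n .$$
Thus $\mathrm{dc}(f)\le k^{cq}$ for an absolute constant $c$, contrary to the hypothesis. $\square$

### 5.2 Proof of Theorem 2.3

The factor $(3n)^{\kappa-1}$ in (1) is too large to allow a growing $\kappa$. We therefore first reduce the number of variables from $n$ to $d^3$. To keep the resulting ABP small, we use a restriction of $f$ that is only just hard enough.

**The generator.** The hypothesis implies that $d\ge2$. Put $\Delta=d$. The *outer* design has $n$ outputs, width $d^3$, alphabet sizes $A_r=d^2$ and overlap
$$\tau_{out}(r)=\min(r,\lceil\log n/\log d\rceil).$$
It exists by Lemma 3.2, because $\binom rhd^{-2h}\le d^{-h}$ for $r\le d$. The *inner* design is that of Lemma 5.2, with $d^3$ outputs and $\rho=2$. Define
$$G(z,w,y')=\Gamma^{out}\big(z,w,\Gamma^{in}(y')\big).$$
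The seed length is $2m+16m$, and the degree is at most $m+d(m+d)\le3d^2$. Since $n<\mathrm{dc}(f)=O(d^m)$, both designs and the expanded form of $G$ can be computed in time $d^{O(m)}$.

Let $g=\det M\not\equiv0$. Then $B(g)=O(k^7)$ and $\deg g\le k$.

**Step 1: reducing the number of variables.** We have $S(\tau_{out}(r),d)\le2nd$. Lemma 5.1, with $\kappa=1$, shows that for all large $k$,
$$g(\Gamma^{out}_T(a,y))\equiv0\quad\Longrightarrow\quad B(f(a+x_T))=O(d^6k^{10})\le k^{11}.\tag2$$

Since $B(f)>k^{11}$, there is a set $T$ of least size such that $B(f(a+x_T))>k^{11}$ for some $a$. This set is nonempty. Interpolating in one variable of $T$, and using minimality, gives
$$B(f(a+x_T))\le d\,(k^{11}+O(d))=O(dk^{11}).$$
Each coordinate of $\Gamma^{out}_T(a,y)$ is obtained from $f(a+x_T)$ by shifting and renaming variables. By (2), the polynomial
$$g'(y)=g(\Gamma_T^{out}(a,y))$$
is nonzero. It has $d^3$ variables, degree at most $kd$, and $B(g')=O(dk^{18})$. In particular, $B(g')(kd)^2\le k^{21}$ for large $k$.

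**Step 2: recursion on variables and degree.** Suppose that $g\circ G\equiv0$. Specializing $z$ and $w$ gives $g'\circ\Gamma^{in}\equiv0$. Put
$$\kappa=\lceil\sqrt{\log k}\,\rceil,\qquad E=c_0d^5(3d^3)^{\kappa-1},\qquad t=\lceil\log d^3\rceil,\qquad q=\lceil\log(1+\log m)\rceil .$$
Let $r_0,r_1,\dots$ be the sequence of Lemma 5.2 for the inner design, so that $r_q\le t$. Lemma 5.1, applied to $g'$, gives for all $e\le d$
$$S(r_i,e)\le E\Big(k^{21}S(r_{i+1},\lfloor e/\kappa\rfloor)+S(r_{i+1},e)\Big).\tag3$$

Let $J(e)$ be the number of digits of $e$ in base $\kappa$, with $J(0)=0$. We claim that for $0\le i\le q$ and $0\le e\le d$,
$$S(r_i,e)\le2d^t\,(2E)^{q-i}\,k^{21J(e)} .$$
This holds for $i=q$ because $r_q\le t$, and for $e=0$ because $S(r_i,0)=1$. For $e\ge1$ we have $J(\lfloor e/\kappa\rfloor)=J(e)-1$, so (3) proves the claim by downward induction on $i$.

Finally, $\log d\le C\log\log k$. Therefore
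$$J(d)\le1+\frac{\log d}{\log\kappa}\le1+2C\le3C,$$
and
$$\log\big(2d^t(2E)^q\big)=O(\log^2d+q\kappa\log d)=o(\log k).$$
For large $k$ this gives $B(f)\le S(m,d)\le k^{63C+1}$. Hence $\mathrm{dc}(f)\le k^{65C}$, a contradiction. $\square$

## 6 A Generator from Circuit Hardness

We now eliminate the variables of $f$ one block at a time. At each stage we keep a polynomial of degree less than $n$ in an auxiliary variable $\xi$. A Kronecker substitution absorbs the next block into $\xi$. We then keep only $n$ Taylor coefficients at a new point, which costs one seed variable.

A polynomial that vanishes on these $n$ coefficients supplies a differential equation, from which the discarded coefficients can be recovered. In a circuit, the costs of the successive recoveries add up instead of multiplying.

Partition the variables of $f$ into nonempty blocks $X_1,\dots,X_p$, each of size at most $\beta$. Put $N=nd^\beta$, and take new variables $\lambda_1,\dots,\lambda_p$. Starting from $W_p=f$, define the following for $j=p,\dots,1$.

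- $P_j(\xi)$ is obtained from $W_j(\xi)$ by replacing the $i$-th variable of $X_j$ with $\xi^{nd^{i-1}}$, for each $i$.
- $W_{j-1}(\xi)=P_j(\lambda_j+\xi)\bmod\xi^n$.
- $\Gamma_j$ is the vector of the $n$ coefficients of $W_{j-1}$ with respect to $\xi$.

By induction, $W_j$ has degree less than $n$ in $\xi$ and less than $d$ in each variable of $f$. So $\deg_\xi P_j<N$, and the substitution defining $P_j$ sends distinct monomials to distinct monomials.

Writing $P^{[i]}=\frac1{i!}\,\partial_\xi^iP$, we have
$$\Gamma_j=\big(P_j^{[0]}(\lambda_j),\dots,P_j^{[n-1]}(\lambda_j)\big).$$
This vector involves only $X_1,\dots,X_{j-1}$ and $\lambda_j,\dots,\lambda_p$. Its degree in each $\lambda_i$ is less than $N$.

**Lemma 6.1** *Let $f$ be nonconstant and $g\in\mathcal C$. If $g\circ\Gamma_j\equiv0$ for every $j\in[p]$, then*
$$L(f)=O\big(pN^3sD(\deg f)^2\big).$$

**Proof.** Index the inputs of $g$ by $0,\dots,n-1$. For each $j$, Lemma 3.3 gives an index $r_j<n$ and a polynomial $Q_j(u_0,\dots,u_{r_j})$ with $L(Q_j)=O(sD)$, such that
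$$Q_j(\Gamma_j)\equiv0,\qquad\sigma_j(X,\lambda):=\frac{\partial Q_j}{\partial u_{r_j}}(\Gamma_j)\not\equiv0 .$$
Choose a point $(a,\alpha)$ at which no $\sigma_j$ vanishes. Let $\bar W_j$ and $\bar P_j$ denote $W_j$ and $P_j$ after the substitution $\lambda:=\alpha$. The coefficients of $\bar W_0$ are constants, and $\bar W_p=f$.

We show how to compute the $\xi$-coefficients of $\bar W_j$ from those of $\bar W_{j-1}$ with $O(N^3sD)$ operations. We divide only by nonzero constants and by $\sigma_j(X,\alpha)$. Write $r=r_j$, $Q=Q_j$, and
$$\bar P_j(\alpha_j+\xi)=\sum_{i<N}\pi_i\xi^i .$$
The values $\pi_0,\dots,\pi_{n-1}$ are the coefficients of $\bar W_{j-1}$, so they are available.

In the identity $Q(\Gamma_j)\equiv0$, substitute $\lambda_j:=\alpha_j+\xi$, and $\lambda_i:=\alpha_i$ for $i>j$. Since $P_j$ does not involve $\lambda_j$, we obtain
$$Q(U_0,\dots,U_r)\equiv0,\qquad\text{where } U_i=\sum_{h\ge0}\binom{h+i}i\pi_{h+i}\,\xi^h .$$
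Let $h\ge1$. Expand $Q$ to first order in its last argument around $U_r\bmod\xi^h$, and take the coefficient of $\xi^h$. The higher-order terms are divisible by $\xi^{2h}$ and do not contribute. This gives
$$0=[\xi^h]\,Q(U_0,\dots,U_{r-1},\,U_r\bmod\xi^h)+\binom{h+r}r\,\pi_{h+r}\,\frac{\partial Q}{\partial u_r}(\pi_0,\dots,\pi_r).\tag4$$

The first term of (4) depends only on $\pi_0,\dots,\pi_{h+r-1}$. It is computed by running the circuit for $Q$ modulo $\xi^{h+1}$, in $O(N^2sD)$ operations. The derivative in (4) equals $\sigma_j(X,\alpha)$. It is computed in $O(sD)$ operations as $[\xi]\,Q(\pi_0,\dots,\pi_{r-1},\pi_r+\xi)$. Because $r<n$, equation (4) yields $\pi_n,\dots,\pi_{N-1}$ in turn, at a total cost of $O(N^3sD)$.

A linear map, costing $O(N^2)$ operations, now gives the coefficients of $\bar P_j(\xi)$. These are exactly the coefficients of $\bar W_j$ as a polynomial in $\xi$ and $X_j$. Multiplying them by the corresponding monomials in $X_j$ and adding takes $O(N)$ further operations. This gives the $\xi$-coefficients of $\bar W_j$.

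After $p$ stages we have computed $f$ with $O(pN^3sD)$ operations, and no divisor vanishes at $X=a$. Following Strassen [Str73], expand every gate as a power series at $a$ and compute its homogeneous parts up to degree $\deg f$. This removes the divisions at the cost of a factor $O((\deg f)^2)$. $\square$

### 6.1 Proof of Theorem 2.4

For part 1, take $\beta=1$, so that $p=m$, $N=dn$ and $\deg f\le md$. By Lemma 6.1 and the hypothesis on $L(f)$, every $g\in\mathcal C$ is hit by some $\Gamma_j$.

The vector $\Gamma_j$ involves only $x_1,\dots,x_{j-1},\lambda_j,\dots,\lambda_m$. We may therefore rename each $\lambda_i$ as $x_i$ without identifying two of its variables. Let $\Lambda_1,\dots,\Lambda_m$ be the Lagrange polynomials for the nodes $1,\dots,m$, and put
$$G(x,z)=\sum_{j=1}^m\Lambda_j(z)\,\Gamma_j(x).$$
Since $G(x,j)=\Gamma_j(x)$, this generator hits $\mathcal C$. It has $m+1$ seed variables and the stated individual degrees.

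For part 2, take $d=2$, $\beta=\lceil\log n\rceil$ and $p=\lceil m/\beta\rceil\le2m/\beta$. Then $N\le\min(2n^2,4^\beta)$ and $\deg f\le m$. Again Lemma 6.1 shows that every $g\in\mathcal C$ is hit by some $\Gamma_j$.

Replace each power $\lambda_i^h$ by $\prod_{l<2\beta}\lambda_{i,l}^{h_l}$, where the $h_l$ are the binary digits of $h$. This gives a multilinear map $\tilde\Gamma_j$, from which the substitution $\lambda_{i,l}:=\lambda_i^{2^l}$ recovers $\Gamma_j$. Hence $G=\sum_jz_j\tilde\Gamma_j$ is multilinear and hits $\mathcal C$. Its seed length is at most $m+p(2\beta+1)\le7m$.

In both parts, the polynomials $W_j$ and $P_j$ have at most $d^mN^{p+1}$ monomials. Each stage adds $O(N)$ bits to their coefficients. The stated construction times follow. $\square$

## 7 Deciding NSMC($\mathbb Q$) with the Generators

**Proof of Theorem 2.5.** Let $G$ be an $(\ell,n)$-generator of degree $poly(n)$, computable in time $2^{O(\ell\log n)}$, that provides a test for $\mathrm{NSMC}^k$. Here $k=poly(n)$, and by padding we may assume $k\ge n$. The polynomial $\det M(G(y))$ has degree at most $k\deg G$. So it is nonzero if and only if it is nonzero at some point of $\{0,\dots,k\deg G\}^\ell$. Evaluating it at all these points takes time $2^{O(\ell\log n)}$, and finds a non-singular completion if one exists.

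For part 1, apply Theorem 2.2 to $f_n$, with a constant $q$ such that $1/(2^q-1)\le\delta$. Its conditions hold for large $n$. In particular $\mu(n)>\lceil\log n\rceil$, because $\mathrm{dc}(f_n)$ is both $n^{\omega(1)}$ and $O(2^{\mu(n)})$.

For part 2, choose an integer $b\ge1$ with $\deg f_m<m^b$ for all large $m$, and put $C=2b/\gamma$. Take $m=\lceil K(\log k)^{1/\gamma}\rceil$ and $d=m^b$. For a sufficiently large constant $K$ we have $\mathrm{dc}(f_m)>k^{65C}$. For large $k$ we also have $d\le(\log k)^C$. Theorem 2.3 then gives seed length $18m=O((\log n)^{1/\gamma})$.

For part 3, apply Theorem 2.4(2) with $s=O(k^7)$ and $D=k$. $\square$

## 8 Hard Polynomials from Generators

The converse direction uses the annihilator argument of [HS80, Agr05], as in [Jan09, Section 7].

**Lemma 8.1** *Let $G$ be an $(\ell,n)$-generator with integer coefficients and individual degrees at most $d$, where $d\ge1$. Suppose that $N\le n$, $E\ge2$ and*
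$$(N(E-1)d+1)^\ell<E^N .$$
*Then there is a nonzero $h\in\mathbb Z[x_1,\dots,x_N]$, with individual degrees less than $E$, such that $h(G_1,\dots,G_N)\equiv0$. It can be computed in time polynomial in $E^N$ and the description length of $G$.*

*If $G$ provides a test for $\mathrm{NSMC}^k$, then $\mathrm{dc}(h)>k$. When $E=2$, a test for $\mathrm{NSMC}_1^k$ is enough.*

**Proof.** The identity is a homogeneous linear system in the $E^N$ coefficients of $h$, with at most $(N(E-1)d+1)^\ell$ equations. Its entries are integers of polynomial bit length. Gaussian elimination finds a nonzero integer solution in polynomial time. If $\mathrm{dc}(h)\le k$, then $h$ is the determinant of a yes-instance that $G$ does not hit. For $E=2$, this instance satisfies the multilinear promise. $\square$

**Proof of Corollary 2.6.** For part 1, first assume the hardness statements and fix $\delta$. Apply Theorem 2.2 with $m=\lceil\mu^{1+\delta/3}\rceil$ and a constant $q$ such that $1/(2^q-1)\le\delta/3$. The seed length is $O(\mu^{(1+\delta/3)^2})=O(\mu^{1+\delta})$. The resulting family provides a test for $\mathrm{NSMC}^{poly}$, and hence for $\mathrm{NSMC}_1^{poly}$.

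Conversely, take multilinear generators for $\mathrm{NSMC}_1^{poly}$ with seed length $\ell=O(\mu^{1+\delta/2})$. Put $N=\lceil\mu^{1+\delta}\rceil\le n$. For large $n$ we have $(N+1)^\ell<2^N$. Lemma 8.1, with $E=2$ and $d=1$, gives multilinear polynomials in $N$ variables, computable in time $2^{O(N)}$, of determinantal complexity $n^{\omega(1)}$.

For part 2, the generators were constructed in the proof of Theorem 2.5(2), where we now take $k=n$. Conversely, suppose that generators as in the statement exist, with $\ell(n)\le K(\log n)^{1/\gamma}$ and degree at most $d=\ell^{O(1)}$. Given a large $m$, put
$$n=2^{\lfloor(m/2K)^\gamma\rfloor},\qquad N=2\ell(n),\qquad E=Nd+1 .$$
Then $N\le m\le n$ and $N(E-1)d+1<E^2$, so Lemma 8.1 applies. It gives a polynomial in at most $m$ variables, of degree $m^{O(1)}$ and computable in time $m^{O(m)}$. Its determinantal complexity exceeds $n=2^{\Omega(m^\gamma)}$. This is SE($\gamma$). $\square$
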